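\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\rc}[1]{\widetilde{#1}}
\newcommand{\spc}[2][k]{\underline{#2}_{#1}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\hur}{hur}

\numberwithin{equation}{section}

\begin{document}

\title{Delooping Operations in mod \(p\)\\Cohomology Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Stacey and Whitehouse showed that, for suitable complex orientable
cohomology theories, restriction from stable to unstable operations has
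a left inverse.  We give a short proof, by evaluating an operation on a
finite projective space and pulling back along the \(p\)th power map.
It gives their explicit formula and their bound on the number of loops.
It uses no Hopf rings and does not need their duality hypothesis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An operation from a cohomology theory \(F^*(-)\) to a cohomology theory
\(E^*(-)\) may be given in one degree or coherently in all degrees.
For \(k, l \in \Z\) we therefore have two groups:
\begin{enumerate}
\item The unstable operations, \(\m{U}_k^{k+l}(F,E)\): natural maps of
sets \(F^k(X) \to E^{k+l}(X)\).

\item The stable operations, \(\m{S}^l(F,E)\): sequences of natural maps
\(F^m(X) \to E^{m+l}(X)\), one for each \(m \in \Z\), which are
compatible with suspension.
\end{enumerate}
Picking out the \(k\)th component restricts a stable operation to an
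unstable one.  Our purpose is to give an elementary proof of the
following theorem of Stacey and Whitehouse \cite{sw}.

\begin{thm}
\label{th:main}
Let \(p\) be a prime and let \(E^*(-)\) and \(F^*(-)\) be commutative,
multiplicative, complex orientable cohomology theories.  Suppose that:
\begin{enumerate}
\item the coefficient ring \(E^*\) has characteristic \(p\);
\item the formal group law over \(E^*\) has height \(n < \infty\);
\item the leading coefficient \(v_n^E\) of its \(p\)-series is a unit.
\end{enumerate}
Then, for all \(k, l \in \Z\), restriction has a left inverse
\[
  \Delta^\infty \co \m{U}_k^{k+l}(F,E) \to \m{S}^l(F,E).
\]
\end{thm}

In \cite{sw} it is also assumed that operations are dual to
co-operations.  We need this neither for the theorem nor for its
counterpart for the representing spectra.

\begin{cor}
\label{cor:maps}
Under the same hypotheses, the map \(\Omega^\infty \co \{F,E\}^0 \to
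[\Omega^\infty F, \Omega^\infty E]_+\) has a left inverse
\(\Delta^\infty\).
\end{cor}

We shall prove these in the detailed form of \cite[theorem 5.1]{sw}.
Throughout, we put
\[
  d = 2(p^n - 1), \qquad H = 1 + 2(1 + p + \dotsb + p^{n-1}).
\]
Every \(H\)-fold loop map \(\Omega^\infty F \to \Omega^\infty E\) turns
out to be an infinite loop map in exactly one way, and for odd \(p\) the
projection \(\Omega^\infty \Delta^\infty\) is
\[
  \rho \mapsto (v_n^E)^{-1} (\Omega^d \rho) \, v_n^F.
\]
Only odd primes actually occur: by a theorem of W\"urgler \cite{wu}, a
commutative ring spectrum of characteristic \(2\) is a graded
Eilenberg-Mac~Lane spectrum, and so has vanishing \(2\)-series.  The
principal examples of target theories are the Morava K-theories
\(K(n)^*(-)\).

The plan is as follows.  Section~\ref{sec:ingredients} collects textbook
facts on looping and on complex orientations.  In
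section~\ref{sec:pseries} we make the one calculation that the proof
requires, lemma~\ref{lem:key}.  In section~\ref{sec:splitting} we deduce
theorem~\ref{th:detail}, which contains theorem~\ref{th:main} and
corollary~\ref{cor:maps}.  Section~\ref{sec:heights} checks that
theorem~\ref{th:detail} applies to the particular integer, the unstable
loop height, that is used in \cite{sw}.

We know of two earlier routes to such a splitting.  That of \cite{sw}
goes through the Hopf ring \(E_*(\spc[*]{F})\).  It extracts an identity
from the Ravenel-Wilson relation \cite{rw} in the indecomposables, lifts
this to the Hopf ring, builds an idempotent, identifies its image with
the stable co-operations, and dualises.  As is explained there, the
argument is close to work of Kashiwabara, Strickland, and Turner
\cite{kst} on \(BP\).  The other route, for the target \(K(n)^*(-)\),
is the Bousfield-Kuhn functor \cite{bo,ku1}.  This allows an arbitrary
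source, but its construction rests on the nilpotence and periodicity
theorems; see \cite{ku2}.

We use none of this machinery, but we do borrow ideas.  The formula for
\(\Delta^\infty\) is from \cite{sw}, where it is a consequence of the
construction; here it is the definition.  The idea of disposing of
\(v_1, \dotsc, v_{n-1}\) in turn, and with it the number \(H\), comes
from \cite[proposition 3.2]{sw}.  Naturality for the \(p\)th power map
of \(\CP^\infty\) is the geometric source of the Ravenel-Wilson relation
for the \(p\)-series, and testing operations on projective spaces is a
method used systematically by Boardman, Johnson, and Wilson \cite{bjw},
Kashiwabara \cite{ka}, and Vishik \cite{vi}.  The simplification comes
from working on \(\CP^{p^m} \wedge X\) with \(X\) arbitrary.  There, for
the operations that concern us, naturality has a single term on each
side, and each term is an iterated loop of the operation itself.  So
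there are no formal sums to expand and nothing to dualise.

Lastly, some conventions.  Spaces have the homotopy type of
CW-complexes and maps are taken up to homotopy.  We write \([X,Y]_+\)
for based maps, \(\{F,E\}^l\) for maps of spectra of degree \(l\), and
\(\spc{F}\) for the space representing \(F^k(-)\).  Results in
\cite{sw} are numbered as in the arXiv version.

\section{Ingredients}
\label{sec:ingredients}

From now on \(E^*(-)\) and \(F^*(-)\) are as in theorem~\ref{th:main}.
All the coefficients that we use have even degree, so they commute with
everything; ideals are taken in the even part of \(F^*\).

\paragraph{Looping.}

An operation \(r\) is \emph{based} if \(r(0) = 0\).  By the Yoneda
lemma, the based operations in \(\m{U}_k^{k+l}(F,E)\) are the same as
the natural maps \(\rc{F}^k(X) \to \rc{E}^{k+l}(X)\) on based spaces, and
they form the group \(\rc{E}^{k+l}(\spc{F}) = [\spc{F},
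\spc[k+l]{E}]_+\).

In either theory let \(\sigma^j\) be the \(j\)-fold suspension of the
unit, a class on \(S^j\).  The iterated loops of a based operation \(r\)
are the based operations \(\Omega^j r\) defined by
\begin{equation}
\label{eq:loop}
  r(\sigma^j \times u) = \sigma^j \times (\Omega^j r)(u),
  \qquad u \in \rc{F}^{k-j}(X).
\end{equation}
To loop a general operation \(r\) we first replace it by \(r - r(0)\).
The operation \(\Omega r\) is represented by a loop map and is therefore
additive.

A stable operation is a sequence \((s_m)\) with \(\Omega s_m =
s_{m-1}\).  The other common convention, \(\Omega s_m = (-1)^l
s_{m-1}\), is obtained on multiplying \(s_m\) by \((-1)^{lm}\).  This
alters restriction only by a sign, and accounts for the signs in
\cite[theorem 5.1]{sw}.

\paragraph{Coefficients.}

For \(a \in F^*\) and \(b \in E^*\) we write \(ra\) and \(br\) for the
operations \(u \mapsto r(au)\) and \(u \mapsto b\,r(u)\).  Both
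constructions commute with \(\Omega\).  We say that an additive
operation \(r\) \emph{annihilates} a homogeneous ideal \(I\) if \(ra =
0\) for all homogeneous \(a \in I\).  It is enough to check this on
generators of \(I\), and the property passes from \(r\) to \(\Omega r\).

\paragraph{Projective Spaces.}

Let \(x \in \rc{F}^2(\CP^\infty)\) and \(y \in \rc{E}^2(\CP^\infty)\) be
orientations, each restricting to \(\sigma^2\) on \(\CP^1 = S^2\).  On
\(\CP^q\) we have \(x^{q+1} = 0\) and \(y^{q+1} = 0\), and the collapse
\(c \co \CP^q \to S^{2q}\) onto the top cell pulls \(\sigma^{2q}\) back
to \(x^q\) and to \(y^q\) respectively.  (Indeed, \(c\) is the result of
deforming the diagonal \(\CP^q \to (\CP^q)^{\wedge q}\) into the
\(2q\)-skeleton \((\CP^1)^{\wedge q}\).)  By induction over the cells of
\(\CP^q\), every class in \(\rc{E}^*(\CP^q \wedge X)\) has a unique
expansion
\begin{equation}
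\label{eq:expand}
  y \times w_1 + y^2 \times w_2 + \dotsb + y^q \times w_q,
  \qquad w_j \in \rc{E}^*(X).
\end{equation}
See \cite[part II, \S 2]{ad} for background on orientations.

\paragraph{The \(p\)-Series.}

The \(p\)th power map of \(\CP^\infty\) pulls \(x\) and \(y\) back to
the \(p\)-series \([p]_F(x)\) and \([p]_E(y)\).  By hypothesis the
latter begins with \(v_n^E y^{p^n}\); we set \(v_m^E = 0\) for \(m <
n\).  For the former, we fix any elements \(v_m^F \in F^{-2(p^m-1)}\),
\(m \ge 1\), such that
\begin{equation}
\label{eq:pseries}
  [p]_F(x) \equiv v_m^F x^{p^m} \mod (I_m, x^{p^m+1}),
  \qquad I_m := (p, v_1^F, \dotsc, v_{m-1}^F).
\end{equation}
The elements used in \cite{sw}, which come from writing \([p]_F(x)\)
modulo \(p\) as a formal sum of terms \(v_i^F x^{p^i}\), have this
property.

One can always take \(v_m^F\) to be the coefficient of \(x^{p^m}\) in
\([p]_F(x)\).  We recall the reason.  Inductively, \([p]_F(x)\) has no
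terms of degree at most \(p^{m-1}\) modulo \(I_m\).  It is an
endomorphism of the formal group law, so its first non-zero term \(a
x^q\) modulo \(I_m\), if there is one, satisfies \(a(x_1 + x_2)^q = a
x_1^q + a x_2^q\).  In characteristic \(p\) this forces \(q\) to be a
power of \(p\), whence \(q \ge p^m\).

\section{Truncating the \(p\)-Series}
\label{sec:pseries}

We now compare the two \(p\)-series on a projective space so small that
each contributes only one term.

\begin{lemma}
\label{lem:key}
Let \(1 \le m \le n\) and let \(r \in \m{U}_k^{k+l}(F,E)\) be an
additive operation which annihilates \(I_m\).  Then
\[
  (\Omega^{2p^m} r) \, v_m^F = v_m^E \, \Omega^2 r.
\]
\end{lemma}

\begin{proof}
Put \(q = p^m\).  By cellular approximation the \(p\)th power map
restricts to a based map \(\psi \co \CP^q \to \CP^q\), and
\[
  \psi^* x \equiv v_m^F x^q \bmod I_m, \qquad
  \psi^* y = v_m^E y^q, \qquad
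  \psi^* y^j = 0 \quad (j \ge 2).
\]
Given \(u \in \rc{F}^{k-2}(X)\), expand
\[
  r(x \times u) = y \times w_1 + \dotsb + y^q \times w_q
\]
on \(\CP^q \wedge X\).  Restricting to \(\CP^1 \wedge X\) shows that
\(w_1 = (\Omega^2 r)(u)\).  Now pull the expansion back along \(\psi
\wedge 1\).  As \(r\) is additive and annihilates \(I_m\), we get
\[
  r(x^q \times v_m^F u) = y^q \times v_m^E (\Omega^2 r)(u).
\]
On the other hand, pulling \eqref{eq:loop} back along \(c \wedge 1\)
gives
\[
  r(x^q \times v_m^F u) = y^q \times (\Omega^{2q} r)(v_m^F u).
\]
The lemma follows on comparing the coefficients of \(y^q\).
\end{proof}

\begin{defn}
An integer \(h \ge 1\) is a \emph{loop bound} if every unstable
operation \(r\) from \(F^*(-)\) to \(E^*(-)\), in any degrees, satisfies
\begin{equation}
\label{eq:bound}
  (\Omega^{h+d} r) \, v_n^F = v_n^E \, \Omega^h r.
\end{equation}
\end{defn}

\begin{proposition}
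\label{prop:bound}
The integer \(H\) is a loop bound.
\end{proposition}

\begin{proof}
Put \(r_1 = \Omega r\) and \(r_{m+1} = \Omega^{2p^m} r_m\).  These
operations are additive, and \(r_1\) annihilates \(I_1 = (p)\) because
\(p = 0\) in \(E^*\).  If \(m < n\) and \(r_m\) annihilates \(I_m\), then
lemma~\ref{lem:key} reads \(r_{m+1} v_m^F = 0\), so \(r_{m+1}\)
annihilates \(I_{m+1}\).  Hence \(r_n\) annihilates \(I_n\), and the
lemma gives \((\Omega^{2p^n} r_n) v_n^F = v_n^E \Omega^2 r_n\).  This is
\eqref{eq:bound} for \(h = H\), since \(\Omega^2 r_n = \Omega^H r\) and
\(2p^n = d + 2\).
\end{proof}

\section{Splitting Operations and Maps}
\label{sec:splitting}

The rest of the proof is formal, in the manner of Fitting's lemma.

\begin{theorem}
\label{th:detail}
Let \(h\) be a loop bound, for instance \(H\).  For \(r \in
\m{U}_k^{k+l}(F,E)\), the formula
\[
  (\Delta^\infty r)_m = (v_n^E)^{-i} (\Omega^j r) (v_n^F)^i,
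  \qquad i \ge 0, \quad j \ge h, \quad m - k = di - j,
\]
defines a stable operation \(\Delta^\infty r \in \m{S}^l(F,E)\),
independent of the choices of \(h\), \(i\), and \(j\).  Moreover:
\begin{enumerate}
\item \(\Delta^\infty\) is left-inverse to restriction.

\item \((\Delta^\infty r)_m = \Omega^{k-m} r\) for \(m \le k - h\), and
\((\Delta^\infty r)_k = (v_n^E)^{-1} (\Omega^d r) v_n^F\) for odd \(p\).

\item The components of stable operations are precisely the \(h\)-fold
loops of unstable operations.

\item The natural map \(\{F,E\}^l \to \m{S}^l(F,E)\) is a bijection.
Thus the same formula defines a left inverse \([\spc{F}, \spc[k+l]{E}]
\to \{F,E\}^l\) to restriction, and the infinite loop maps \(\spc{F} \to
\spc[k+l]{E}\) are precisely the \(h\)-fold loop maps.
\end{enumerate}
\end{theorem}

\begin{proof}
Write \(Tr = (v_n^E)^{-1} r v_n^F\).  Then \(T\) commutes with
\(\Omega\), the formula reads \((\Delta^\infty r)_m = T^i \Omega^j r\),
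and \eqref{eq:bound} says that
\begin{equation}
\label{eq:T}
  T \Omega^{h+d} = \Omega^h.
\end{equation}
For a given \(m\), the permitted pairs \((i,j)\) differ by multiples of
\((1,d)\), so by \eqref{eq:T} they all give the same operation.  Taking
\(j\) large shows that \(h\) is immaterial too.  Replacing \(j\) by \(j
+ 1\) shows that \(\Omega (\Delta^\infty r)_m = (\Delta^\infty
r)_{m-1}\), so \(\Delta^\infty r\) is stable.
\begin{enumerate}
\item Let \((s_m)\) be stable.  Applying \eqref{eq:T} to \(s_{m+h}\)
gives \(T s_{m-d} = s_m\) for all \(m\).  Hence \((\Delta^\infty s_k)_m
= T^i s_{k-j} = s_{k-j+di} = s_m\).

\item For the first formula take \(i = 0\).  For the second take \(h =
H\) and \((i,j) = (1,d)\), which is permitted since \(H \le d\) when \(p
\ge 3\).

\item If \((s_m)\) is stable then \(s_k = \Omega^h s_{k+h}\).
Conversely, \(\Omega^h r\) is a component of \(\Delta^\infty r\) by
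part~2.

\item The spectrum \(F\) is the homotopy colimit of the spectra
\(\Sigma^{-k} \Sigma^\infty \spc{F}\), so there is a Milnor exact
sequence \cite[part III, \S 8]{ad}
\[
  0 \to {\lim_k}^1 \rc{E}^{k+l-1}(\spc{F}) \to \{F,E\}^l \to
  \lim_k \rc{E}^{k+l}(\spc{F}) \to 0.
\]
The maps in the towers are given by \(\Omega\), and the last group is
\(\m{S}^l(F,E)\).  By part~3, the image of \(\Omega^j\) in any given
term of the first tower is the same for all \(j \ge h\).  This is the
Mittag-Leffler condition, so the \(\lim^1\) term is zero. \qedhere
\end{enumerate}
\end{proof}

Theorem~\ref{th:main} is part~1, and corollary~\ref{cor:maps} is the
case \(k = l = 0\) of part~4.  Since our formula for \(\Delta^\infty\)
is that of \cite{sw}, we have constructed the same map.  Its
compatibility with composition can also be read off at once.

\begin{corollary}
If \(r\) and \(r'\) are composable based operations, and all three
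delooping maps are defined, then \(\Delta^\infty(r r') = (\Delta^\infty
r)(\Delta^\infty r')\).
\end{corollary}

\begin{proof}
By part~2, both sides have \(\Omega^j(r r') = (\Omega^j r)(\Omega^j
r')\) as a component for large \(j\).  By part~1, one component
determines a stable operation.
\end{proof}

\section{Loop Heights}
\label{sec:heights}

In \cite[theorem 5.1]{sw} the integer \(h\) is the \emph{\(E\)-unstable
loop height} of \(F^*(-)\).  This is defined using homology and may be
smaller than \(H\).  To recover that statement exactly, we check that it
exists and is a loop bound.

A class \(\alpha \in \rc{F}^h(S^j)\) is a based map \(S^j \to
\spc[h]{F}\), and so has a Hurewicz image \(\hur(\alpha) \in
\rc{E}_j(\spc[h]{F})\).  The loop height is the least \(h \ge 1\) for
which
\begin{equation}
\label{eq:height}
  \hur(v_n^F \sigma^{h+d}) = v_n^E \hur(\sigma^h).
\end{equation}
In \cite[definition 3.5]{sw} the two sides are written \(e^{\circ(h+d)}
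\circ [v_n^F]\) and \(v_n^E e^{\circ h}\).  Here and below we suppress
the signs that come from reordering the suspension coordinates of
\(S^j\).  They depend on \(j\) only modulo \(4\), so they agree for \(j
= h\) and \(j = h + d\) when \(p\) is odd; for \(p = 2\) signs are
irrelevant.

\begin{proposition}
Equation~\eqref{eq:height} holds for \(h = H\), and every \(h \ge 1\)
for which it holds is a loop bound.  In particular,
theorem~\ref{th:detail} applies with \(h\) the \(E\)-unstable loop
height of \(F^*(-)\).
\end{proposition}

\begin{proof}
The expansion \eqref{eq:expand} and the two proofs in
section~\ref{sec:pseries} use the target of the operation only as a
module over \(E\).  So proposition~\ref{prop:bound} also holds for
operations into the theory represented by the \(E\)-module \(E \wedge
\spc[H]{F}\).  The unit of \(E\) provides such an operation,
\[
  r \co \rc{F}^H(X) = [X, \spc[H]{F}]_+ \to
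  \{\Sigma^\infty X, E \wedge \spc[H]{F}\}^0,
\]
which on spheres is \(\hur\).  For this \(r\) and \(h = H\), evaluating
\eqref{eq:bound} on \(1 \in \rc{F}^0(S^0)\) gives \eqref{eq:height}.

Now suppose that \eqref{eq:height} holds for some \(h \ge 1\).  Let \(r
\in \m{U}_k^{k+l}(F,E)\), which we may take to be based, let \(u \in
\rc{F}^{k-h}(X)\), and let \(\iota \in \rc{F}^h(\spc[h]{F})\) be the
universal class.  The slant product with \(r(\iota \times u) \in
\rc{E}^{k+l}(\spc[h]{F} \wedge X)\) is an \(E^*\)-linear map
\[
  \lambda \co \rc{E}_*(\spc[h]{F}) \to \rc{E}^*(X).
\]
For a coefficient \(a \in F^{h-j}\), the map \(a \sigma^j \co S^j \to
\spc[h]{F}\) pulls \(r(\iota \times u)\) back to \(r(\sigma^j \times au)
= \sigma^j \times (\Omega^j r)(au)\).  Therefore \(\lambda(\hur(a
\sigma^j)) = (\Omega^j r)(au)\), and applying \(\lambda\) to
\eqref{eq:height} gives \((\Omega^{h+d} r)(v_n^F u) = v_n^E (\Omega^h
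r)(u)\).  This is \eqref{eq:bound}.
\end{proof}

\end{document}
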